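\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand\Z{\mathbb{Z}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{An exact Daykin--H\"aggkvist threshold for Sudoku}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider partial Sudoku with $h\times w$ boxes, $h\ge w$, in which no row, column, box or symbol is used more than $d$ times. For all sufficiently large $w$, we show that a completion is guaranteed if and only if $d\le\max\{w-2,\lfloor (h+w-1)/3\rfloor\}$. The proof rests on a completion criterion which holds for every box shape and is best possible up to an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial latin square} of order $n$ is an $n\times n$ array in which some cells are filled from a set of $n$ symbols, with no symbol repeated in a row or column. A \emph{completion} fills the remaining cells subject to the same rule. Daykin and H\"aggkvist \cite{DH} conjectured that a completion exists whenever no row, column or symbol is used more than $n/4$ times. For large $n$, work of Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT} and of Bowditch and Dukes \cite{BD} gives this with any constant below $1/25$ in place of $1/4$. The constant was raised to $2/25$ by Yu and Feng \cite{YF} and to anything below $1/5$ by He and Cheng \cite{HC}; see also \cite{ABLP}.

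Now let $n=hw$ with $h,w\ge2$. Divide the rows into $w$ \emph{bands} of $h$ rows each, and the columns into $h$ \emph{stacks} of $w$ columns each. A band and a stack meet in an $h\times w$ \emph{box}. A \emph{partial Sudoku} of type $(h,w)$ is a partial latin square with no symbol repeated in a box, and its completions must obey this rule too. By transposing, we may assume that $h\ge w$.

The Daykin--H\"aggkvist problem for Sudoku asks for the largest integer $d=d(h,w)$ such that every partial Sudoku of type $(h,w)$ using each row, column, box and symbol at most $d$ times has a completion. Dukes and Nimegeers \cite{DN} observed that $d(h,w)$ can be much smaller than $n$. For fixed $w$ and large $h$, they gave a construction showing that it is at most about $n/3w$. In the other direction, they found a \emph{fractional} completion, in which cells receive convex combinations of symbols, when $d\le\epsilon(w)n$ for an unspecified $\epsilon(w)>0$. Our main result determines $d(h,w)$ exactly once $w$ exceeds an absolute constant.

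\begin{thm}\label{thm:main}
There is a constant $w_0$ such that, for all $h\ge w\ge w_0$,
\[
d(h,w)=\max\left\{w-2,\ \left\lfloor\frac{h+w-1}{3}\right\rfloor\right\}.
\]
\end{thm}

For square $m\times m$ boxes the threshold is therefore $m-2$. For thin boxes of any fixed width $w\ge w_0$ it is asymptotic to $n/3w$, so the construction in \cite{DN} is optimal. No relation between the growth of $h$ and $w$ is assumed.

At this threshold, a symbol may be confined to very few rows or columns of a box. We handle this with a general criterion, which compares the room left for a symbol with the number of filled cells.

\begin{thm}\label{thm:local}
There is an absolute constant $C$ with the following property, for all $h,w\ge2$. Let $S$ be a partial Sudoku of type $(h,w)$ with at most $\ell$ filled cells in each row, column and box. Suppose that, whenever a symbol is absent from a box, at least $C\ell$ cells of that box lie in both a row and a column from which the symbol is absent. Then $S$ has a completion.
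\end{thm}

The statement is false with $C=1$ at every scale; see Proposition~\ref{prop:scale}. Here are two immediate consequences.

\begin{cor}\label{cor}
{\rm(a)} Let $0\le\sigma<1$. A partial Sudoku has a completion if each symbol occurs at most $\sigma h$ times in each band and at most $\sigma w$ times in each stack, and each row, column and box has at most $(1-\sigma)^2n/C$ filled cells.

{\rm(b)} For all $h\ge w\ge2$ we have $d(h,w)\ge\lfloor h/2C\rfloor$.
\end{cor}

The main theorem of \cite{DN} gives a fractional completion, for large $h$ and $w$, when all three densities in (a) are below $1/101$. Its authors ask whether guarantees of this kind can be made exact. Part (a) does so with a smaller constant for rows, columns and boxes, and it allows $\sigma$ to be arbitrarily close to $1$.

Exact completion has been studied when the filled cells form a rectangle, by Cameron, Hilton and Vaughan \cite{CHV} and by Mahdian and Mahmoodian \cite{MM}. Like them, we choose the two coordinates of a symbol in a box in separate stages. For square boxes, Keevash \cite{Keevash} counted Sudoku squares by means of his hypergraph decomposition theorem. Li \cite{Li} used the same theorem to complete certain sparse partial Sudoku with square boxes, and so proved that a puzzle with a unique solution has $\Omega(n^2)$ clues. This is the closest earlier result on exact completion. Our preprocessing in Section~\ref{sec:heavy} resembles Li's, although Li can copy the heavily used symbols from a known solution, while we must show that they can be placed at all. The idea of first finishing such symbols within a stack appears in \cite[Section 6]{DN}.

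The paper is organized as follows. Section~\ref{sec:setup} gives the barriers to completion, collects some tools, and introduces a class of `tame' partial Sudoku. These are completed in Sections~\ref{sec:columns} and~\ref{sec:rows}, where the problem is broken into triangle decompositions of nearly complete tripartite graphs. Section~\ref{sec:heavy} reduces Theorem~\ref{thm:local} to the tame case. Section~\ref{sec:critical} places the most constrained symbols and proves Theorem~\ref{thm:main}. We close with some remarks on what remains open.

\section{Preliminaries and set-up}\label{sec:setup}

A \emph{line} is a row or column, a \emph{unit} is a line or box, and a \emph{bundle} is a band or stack. The lines of a band are its rows, and those of a stack are its columns. Thus a bundle has as many lines as boxes. A symbol is absent from equally many lines and boxes of a bundle, and it is \emph{finished} there if this number is zero. For a band $a$ and a stack $b$, we denote these numbers by $u(k,a)$ and $v(k,b)$, where $k$ is the symbol. The hypothesis of Theorem~\ref{thm:local} says that
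\begin{equation}\label{eq:room}
u(k,a)\,v(k,b)\ge C\ell\quad\text{whenever $k$ is absent from the box $a\cap b$.}
\end{equation}

\subsection{Barriers to completion}

The upper bound in Theorem~\ref{thm:main} is a small adaptation of \cite[Proposition 6.1]{DN}.

\begin{prop}\label{prop:upper}
If $h\ge w\ge2$ and $h\ge3$, then $d(h,w)\le\max\{w-2,\lfloor(h+w-1)/3\rfloor\}$.
\end{prop}

\begin{proof}
Let $d$ be one more than the stated bound. Then $w-1\le d\le h-1$ and $3d\ge h+w$. Put $A=\{1,\dots,d\}$ and $m=\min\{d-w+1,h-d\}$, and make the following entries.
\begin{itemize}
\item Fill the first $d$ cells of column $1$ with symbols outside $A$.
\item For $j=2,\dots,w$, place all symbols of $A$ in column $j$ within band $j$.
\item For $1\le r\le m$ and $k\in A$, place $k$ in row $d+r$, in the first column of stack number $2+((r+k)\bmod(h-1))$.
\end{itemize}
Since $d,m\le h-1$, this is a partial Sudoku. It uses every unit and symbol at most $d$ times. In the first box, the $d$ symbols of $A$ must lie in column $1$ and below row $d+m$. The number of such cells is $\max\{h+w-1-2d,0\}<d$, so there is no completion.
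\end{proof}

\begin{prop}\label{prop:scale}
Let $1\le u<h$ and $1\le v<w$. There is a partial Sudoku of type $(h,w)$ with no completion which satisfies the hypotheses of Theorem~\ref{thm:local} with $\ell=uv$ and $C=1$.
\end{prop}

\begin{proof}
Place symbol $1$ in $h-u$ rows of the first band and in $w-v$ columns of the first stack, using distinct boxes other than the first. This confines it to a $u\times v$ subarray of the first box. Fill that subarray with distinct other symbols. Every symbol is then absent from at least $u$ rows of each band and at least $v$ columns of each stack.
\end{proof}

\subsection{Tools}

We use Hall's theorem, and K\H{o}nig's theorem that a bipartite multigraph of maximum degree $\Delta$ is a union of $\Delta$ matchings. By Hall's theorem, a bipartite graph with two sides of size $m$ has a perfect matching if each vertex has at most $m/2$ non-neighbours on the other side. We also use the Chernoff--Hoeffding bounds \cite[Chapter 2]{JLR} for sums of independent indicators and for hypergeometric variables.

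A family of sets is \emph{laminar} if any two members are disjoint or nested. The next lemma is obtained by repeated application of a lemma of Nash-Williams \cite{NW}.

\begin{lemma}\label{lem:laminar}
Let $\mathcal A$ and $\mathcal B$ be laminar families of subsets of a finite set $E$, and let $B$ be a positive integer. There is a partition $E_1,\dots,E_B$ of $E$ such that $\lfloor|A|/B\rfloor\le|E_i\cap A|\le\lceil|A|/B\rceil$ for all $i$ and all $A\in\mathcal A\cup\mathcal B$.
\end{lemma}

We need the lopsided local lemma \cite{ES,LS} in the following form; see \cite[Theorem 1.1]{HS}, noting that a random injection is a restriction of a random permutation.

\begin{lemma}\label{lem:lll}
Choose finitely many injections independently and uniformly at random. Consider a finite family of events, each prescribing some values of the injections. Call two events related if, for one of the injections, they involve a common element of its domain or a common element of its range. Suppose each event has probability at most $p$ and is related to at most $D$ events, counting itself. If $epD\le1$, then with positive probability none of the events occurs.
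\end{lemma}

A tripartite graph is \emph{divisible} if each vertex has equally many neighbours in the two other parts. Our one deep ingredient is \cite[Theorem 1.2]{BKLOT}, which relies on \cite{BD}: for large $q$, a divisible tripartite graph with parts of size $q$ decomposes into triangles if each vertex has at least $0.97q$ neighbours in each other part. It is convenient to allow unequal parts. Throughout, $\xi=1/200$.

\begin{lemma}\label{lem:triangles}
There is a constant $q_0$ such that the following holds for $q\ge q_0$. Let $T$ be a divisible tripartite graph whose parts have sizes between $(1-\xi)q$ and $(1+\xi)q$. If each vertex has at most $\xi q$ non-neighbours in each other part, then $T$ decomposes into triangles.
\end{lemma}

\begin{proof}
While the parts are unequal, take a vertex $x$ in a largest part, and delete $x$ together with the edges of a perfect matching in its neighbourhood. This removes a union of triangles, so preserves divisibility. There are at most $4\xi q$ steps, and each gives any remaining vertex at most one new non-neighbour. So no vertex ever has more than $5\xi q$ non-neighbours in another part. Hence the matchings exist, and the quoted theorem applies to the final graph.
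\end{proof}

\subsection{An edge-colouring model}\label{sec:model}

A \emph{strip} is the set of $h$ cells common to a column and a box. It is \emph{full} if all of them are filled. In each stack, label the boxes and the columns by $\Z_w$. We regard the strips $(a,j)$ of the stack as the edges of a complete bipartite graph between its boxes $a$ and its columns $j$. The \emph{diagonals} of the stack are the $w$ perfect matchings on which $j-a$ is constant. A diagonal is \emph{blocked} if all its strips are full.

Call a partial Sudoku \emph{$\epsilon$-tame} if
\begin{enumerate}
\item[(T1)] each unit has at most $\epsilon n$ filled cells;
\item[(T2)] a symbol occurs at most $\epsilon h$ times in any band where it is unfinished, and at most $\epsilon w$ times in any stack where it is unfinished;
\item[(T3)] each strip is full or has at most $\epsilon h$ filled cells; and
\item[(T4)] each diagonal is blocked or contains at most $\epsilon w$ full strips.
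\end{enumerate}
By (T1), each box or column contains at most $\epsilon w$ full strips, and so each stack has at most $\epsilon w$ blocked diagonals.

\begin{prop}\label{prop:tame}
There are constants $\epsilon>0$ and $h_0$ such that every $\epsilon$-tame partial Sudoku of type $(h,w)$ with $h\ge\max\{w,h_0\}$ has a completion.
\end{prop}

A \emph{plan} for $S$ assigns to each symbol $k$, in each stack, a perfect matching of strips which includes those where $k$ occurs in $S$. We require that each strip be assigned to exactly $h$ symbols. Given a plan and a band $a$, let $G_a$ be the bipartite graph joining the $n$ strips of $a$ to their assigned symbols. This graph is simple and $h$-regular. Take the $h$ rows of $a$ as colours, and give the edge $xk$ colour $i$ if $S$ has symbol $k$ in row $i$ of strip $x$. This is a proper partial edge-colouring. If it extends to a proper $h$-edge-colouring of $G_a$ for every $a$, then $S$ has a completion. Indeed, the colourings take care of the cells and rows, and the plan takes care of the columns and boxes.

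We look for a plan in which each $G_a$ is close to a disjoint union of $w$ copies of $K_{h,h}$, with a small supply of edges between any two copies. Fix constants in the following order. Put $\gamma=\xi/10$ and $\rho=\xi/25$. Take $\theta>0$ sufficiently small in terms of $\rho$, and put $\phi=\theta/10$. Take $w_1$ sufficiently large in terms of $\gamma$ and $q_0$. Take $\epsilon>0$ sufficiently small in terms of all these, so that in particular $\epsilon w_1<1$. Finally, take $h_0$ sufficiently large. In Sections~\ref{sec:columns} and~\ref{sec:rows} we assume $h\ge\max\{w,h_0\}$ and write
\[
\mu=\frac{\rho h^2}{w-1}\ge\rho h.
\]

Let $G$ be a simple $h$-regular bipartite graph with a proper partial edge-colouring from $h$ colours. Suppose its two sides are partitioned into sets $X_t$ and $Y_t$, respectively, for $t\in\Z_w$. A vertex is \emph{active} if it meets an uncoloured edge. A \emph{cross edge} joins $X_t$ to $Y_z$ for some $t\ne z$. We say that $G$ is \emph{well partitioned} if
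\begin{enumerate}
\item[(G1)] each $X_t$ and each $Y_t$ has at most $(1+\theta)h$ vertices, of which at least $(1-\theta)h$ are active;
\item[(G2)] each active vertex meets at most $\theta h$ coloured edges and at most $(\rho+\theta)h$ cross edges;
\item[(G3)] each colour appears at no more than $\theta h$ vertices of each $X_t$ and of each $Y_t$; and
\item[(G4)] for $t\ne z$, after deleting any $10\theta h$ or fewer vertices from each of $X_t$ and $Y_z$, at least $0.9\mu$ uncoloured edges remain between these sets.
\end{enumerate}
Proposition~\ref{prop:tame} follows from the next two statements.

\begin{prop}\label{prop:plan}
Every $\epsilon$-tame partial Sudoku has a plan for which each $G_a$ is well partitioned.
\end{prop}

\begin{prop}\label{prop:extend}
The partial colouring of a well partitioned graph extends to a proper $h$-edge-colouring.
\end{prop}

Below, `with high probability' means with probability $1-e^{-\Omega(h)}$, where the implied constant may depend on the constants just chosen. As $w\le h$, we can ask for any collection of such events, of size polynomial in $n$, to hold simultaneously.

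\section{Assigning symbols to columns}\label{sec:columns}

Let $S$ be $\epsilon$-tame. In each stack, most symbols will follow a diagonal, with a few random alterations. The others are held back to make the strip totals exact. Put $B=\lfloor\phi h\rfloor$.

\subsection{Free symbols}

\begin{lemma}\label{lem:batches}
In each stack one can choose $B$ disjoint sets of $w$ unfinished symbols, called batches, so that
\begin{enumerate}
\item[(i)] each box and column of the stack contains at most $\gamma w$ symbols from any one batch; and
\item[(ii)] each symbol belongs to a batch in at most $5\phi h$ stacks.
\end{enumerate}
\end{lemma}

\begin{proof}
A symbol finished in a stack occurs in its first column, so at least $(1-\epsilon)n$ symbols are unfinished there. If $w<w_1$, then $\epsilon w<1$, and by (T2) these symbols do not occur in the stack at all. If $w\ge w_1$, a random $w$-set of them violates (i) with probability at most $2w\exp(-\gamma^2w/2)\le1/3$. In either case, by considering $\lfloor h/2\rfloor$ random disjoint $w$-sets, we find at least $h/4$ disjoint $w$-sets satisfying (i). Select $B$ of them at random, independently in each stack. A given symbol is selected with probability at most $4\phi$ in each stack, so (ii) holds with high probability.
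\end{proof}

Fix such batches, and call their members \emph{free} in the corresponding stack. Suppose that each non-free symbol of a stack has been assigned a perfect matching of strips which includes its occurrences in $S$. The \emph{vacancy} of a strip is $h$ minus the number of symbols that occur in it or have been assigned to it.

\begin{lemma}\label{lem:free}
If each full strip has vacancy $0$ and every other strip has vacancy at least $B-16\epsilon h$, then the assignment extends to a plan on this stack.
\end{lemma}

\begin{proof}
Let $M$ be the bipartite multigraph on the boxes and columns in which each strip $x$ has multiplicity $m(x)$ equal to its vacancy. For a box or column $y$, let $p_\beta(y)$ count the symbols of batch $\beta$ occurring in $y$. The degree of $y$ in $M$ is $\sum_\beta(w-p_\beta(y))$. We must distribute the edges of $M$ among the free symbols so that each symbol, together with its occurrences in $S$, gets a perfect matching. If $w<w_1$, then all $p_\beta(y)$ vanish and K\H{o}nig's theorem does this. Assume that $w\ge w_1$.

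We first remove the irregularity of $M$. The occurrences of the symbols of batch $\beta$ form a multigraph with degrees $p_\beta(y)\le\gamma w$. Split it into $r=2\lceil\gamma w\rceil$ matchings, each with at most $\lceil w/2\rceil$ edges. For all batches in turn, extend each of these to a perfect matching using previously unused edges of $M$. At most $Br$ edges are used at any vertex, and each strip that is not full has multiplicity at least $B/2$. So at most $\epsilon w+2r\le5\gamma w$ strips at any vertex are ever unavailable, and the extensions exist by Hall's theorem. Let $Q_\beta$ consist of the edges of $M$ used for batch $\beta$. It has degrees $r-p_\beta(y)$, so the unused edges form a $B(w-r)$-regular multigraph $M'$.

For each strip, declare $B$ of its edges in $M'$ to be \emph{ordinary}, or all of them if there are fewer. Call the other edges \emph{surplus}. Since $y$ has degree at most $Bw$ in $M$, the number of surplus edges at $y$ is at most
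\[
\sum_{x\ni y}\max\{m(x)-B,0\}\le\sum_{x\ni y}\max\{B-m(x),0\}\le\epsilon wB+16\epsilon hw\le\gamma wB.
\]
Apply Lemma~\ref{lem:laminar} to the edges of $M'$. The first family contains, for each box, the set of its edges and the set of its surplus edges. It also contains the set of ordinary edges of each strip. The second family contains, for each column, the set of its edges and the set of its surplus edges. We obtain $(w-r)$-regular multigraphs $M_1,\dots,M_B$. In each, the ordinary edges form a simple graph and there are at most $\lceil\gamma w\rceil$ surplus edges at any vertex.

Give $M_\beta\cup Q_\beta$ to batch $\beta$. Its degrees are $w-p_\beta(y)$, as needed. The surplus edges of $M_\beta$ and the edges of $Q_\beta$ together have maximum degree at most $4\gamma w$. Assign them one at a time, each to a symbol of the batch which does not yet use its box or its column, and which has so far received fewer than $8\gamma w$ edges. The first requirement excludes at most $10\gamma w$ symbols and the second at most $w/2$, so this is possible.

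Now form a tripartite graph on the boxes, the columns and the symbols of the batch. Its edges are the ordinary edges of $M_\beta$, together with edges from each symbol to the boxes and columns it does not yet use. This graph is divisible. Each vertex has at most $\epsilon w+8\gamma w+1\le\xi w$ non-neighbours in each other part. A triangle decomposition, given by Lemma~\ref{lem:triangles}, distributes the remaining edges.
\end{proof}

\subsection{A random plan}

\begin{proof}[Proof of Proposition~\ref{prop:plan}]
Choose $g(k)\in\Z_w$ for each symbol $k$ and $s(b)\in\Z_w$ for each stack $b$, all uniformly and independently. The strip $(a,j)$ of stack $b$ has \emph{type} $j-a-s(b)$. Each box has one strip of each type, and the strips of one type in a stack form a diagonal. For a given band, let $X_t$ be the set of its $h$ strips of type $t$, and let $Y_t=\{k:g(k)=t\}$.

If $k$ is finished in $b$, its matching is determined by $S$. For each pair $(k,b)$ with $k$ neither finished nor free in $b$, we carry out the following steps, using fresh randomness.
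\begin{enumerate}
\item Choose a type, taking $g(k)$ with probability $1-\rho$ and each other type with probability $\rho/(w-1)$. Let $\tau$ be the diagonal of this type. If it is blocked, replace it by a uniformly random unblocked diagonal.
\item Delete from $\tau$ the full strips and the strips whose box or column contains $k$. This leaves a set $\tau'$ of at least $(1-3\epsilon)w$ strips. Together with the strips in which $k$ occurs, $\tau'$ forms a matching. It leaves uncovered some boxes $a_1,\dots,a_m$ and columns $j_1,\dots,j_m$, where $m\le2\epsilon w$.
\item For $i=1,\dots,m$, choose uniformly a strip $(a,j)\in\tau'$, not chosen before, such that neither $(a_i,j)$ nor $(a,j_i)$ is full. Replace it in the matching by these two strips.
\end{enumerate}
In step (3) there are always at least $(1-7\epsilon)w\ge w/2$ choices. So each strip of $\tau'$ survives with probability at least $1-4\epsilon$. The result is a perfect matching, and no symbol is newly assigned to a full strip.

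\emph{Vacancies.} Condition on $s$. The choices for different symbols, including the values of $g$, are independent, and $\tau$ is uniform over at least $(1-\epsilon)w$ unblocked diagonals. A given box or column is therefore uncovered in step (2) with probability at most $2\epsilon/(1-\epsilon)\le3\epsilon$. Step (3) can create the strip $(a,j)$ only if $a$ is uncovered and the strip of $\tau'$ in column $j$ is chosen at the corresponding moment, or in the symmetric way. Hence a symbol is newly assigned to a given strip with probability at most
\[
\frac1{(1-\epsilon)w}+2\cdot3\epsilon\cdot\frac2w\le\frac{1+14\epsilon}{w}.
\]
There are $(h-B)w$ non-free symbols. With high probability, each strip gets at most $h-B+15\epsilon h$ new symbols. By (T3), the hypothesis of Lemma~\ref{lem:free} then holds in every stack, and we use that lemma to finish the plan. The estimates below do not depend on how this is done.

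\emph{Properties {\rm(G1)} and {\rm(G3)}.} By (T1) and the Chernoff bound, the following hold with high probability, for all bands and all $t$:
\begin{itemize}
\item $|Y_t|$ differs from $h$ by at most $\epsilon h$;
\item each unit contains at most $2\epsilon h$ symbols of $Y_t$;
\item at most $2\epsilon h$ strips of $X_t$ are full; and
\item each row of the band has at most $2\epsilon h$ filled cells in the strips of $X_t$.
\end{itemize}
The inactive vertices of $G_a$ are the full strips and the symbols finished in $a$, and the latter occur in every row of $a$. So (G1) and (G3) follow.

\emph{Property {\rm(G2)}.} The bound on coloured edges comes from (T2) and (T3). Call a strip $x$ and a symbol $k$ \emph{compatible} if $x$ is not full, $k$ is absent from its box and column, and $k$ is not free in its stack. Given $g$ and $s$, such a pair becomes an uncoloured edge with probability at least
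\begin{equation}\label{eq:prob}
(1-4\epsilon)(1-\rho)\ \text{ if $x$ has type $g(k)$},\qquad (1-4\epsilon)\frac{\rho}{w-1}\ \text{ otherwise}.
\end{equation}

An active strip $x$ is compatible with at least $(1-\phi-2\epsilon)n$ symbols. Condition on $s$, and let $t$ be the type of $x$. Each of these symbols independently lies in $Y_t$ and is assigned to $x$ with probability at least $(1-4\epsilon)(1-\rho)/w$. With high probability, $x$ thus has at least $(1-\rho-\theta)h$ neighbours in $Y_t$.

Next let $k$ be active in $G_a$, and condition on $g(k)=t$. There are at least $(1-\epsilon-5\phi)h$ stacks $b$ such that $k$ is absent from $a\cap b$ and is not free in $b$. In each, the strip of type $t$ in $a\cap b$ is compatible with $k$ with probability at least $1-2\epsilon$. The stacks behave independently. By \eqref{eq:prob}, with high probability $k$ has at least $(1-\rho-\theta)h$ neighbours in $X_t$. Since $G_a$ is $h$-regular, (G2) follows.

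\emph{Property {\rm(G4)}.} Condition on values of $g$ and $s$ satisfying the four listed properties. Fix a band, types $t\ne z$, and the sets to be deleted. At least $(1-11\theta)h$ strips of $X_t$ that are not full remain, and so do at least $(1-11\theta)h$ symbols of $Y_z$. At most $4\epsilon h^2+5\phi(1+\epsilon)h^2\le\theta h^2$ of the resulting pairs are incompatible, which leaves at least $0.95h^2$ compatible pairs. The strips of $X_t$ lie in distinct stacks, so these pairs become edges independently. By \eqref{eq:prob}, we expect at least $0.94\mu$ edges. The probability of getting fewer than $0.9\mu$ is at most $e^{-c\mu}\le e^{-c\rho h}$ for an absolute constant $c>0$. There are only $\exp(O(\theta\log(1/\theta))h)$ choices for the deleted sets. As $\theta$ is small in terms of $\rho$, (G4) holds with high probability.
\end{proof}

\section{Assigning symbols to rows}\label{sec:rows}

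We colour the cross edges first, in such a way that what remains between each $X_t$ and $Y_t$ is a divisible problem. Balancing steps with a similar purpose occur in \cite{BKLOT}.

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
View a cross edge between $X_t$ and $Y_z$ as an arc $t\to z$. For a colour $i$, let $e_i(t)$ be the number of vertices of $X_t$ at which $i$ is missing, minus the corresponding number for $Y_t$. Then $\sum_te_i(t)=0$, and initially $|e_i(t)|\le3\theta h$ by (G1) and (G3). Giving colour $i$ to an arc $t\to z$ lowers $e_i(t)$ by one and raises $e_i(z)$ by one. The word `active' will always refer to the initial colouring.

\emph{Step 1: balancing the colours.} For each colour $i$, form a list of requests $(i,t,t')$ with $e_i(t)>0>e_i(t')$, so that each index $t$ is in exactly $|e_i(t)|$ of them. Give every request an independent uniformly random hub $z\in\Z_w$, and route it along $t\to z\to t'$. If $z\in\{t,t'\}$, the route is just $t\to t'$.

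Each colour has at most $3\theta hw$ requests, and each index is an end of at most $3\theta h^2$ requests in total. So, with high probability, no index is the hub of more than $4\theta h$ requests of one colour, and no ordered pair of indices is a step of more than $7\theta h^2/w<0.1\mu$ routes. Fix such hubs.

For each step $t\to z$ of each route in turn, give the colour $i$ of the request to an uncoloured arc $t\to z$ at whose ends $i$ is missing. Throughout, $i$ appears at no more than $(1+3+4)\theta h$ vertices of any $X_t$ or $Y_z$. By (G4), at least $0.9\mu$ initially uncoloured arcs $t\to z$ avoid these vertices, and fewer than $0.1\mu$ of them have since been coloured. So a suitable arc always exists. At the end, all $e_i(t)$ are zero, and at least $0.8\mu$ uncoloured arcs $t\to z$ remain for every $t\ne z$.

\emph{Step 2: short cycles.} The number of uncoloured edges at a vertex equals the number of colours missing there. Since $\sum_ie_i(t)=0$, the sets $X_t$ and $Y_t$ meet equally many uncoloured edges. Hence, in the digraph of uncoloured arcs, each index has equal in- and out-degree. By (G1) and (G2), this degree is at most $(1+\theta)(\rho+\theta)h^2\le1.05\rho h^2$. We claim that the digraph decomposes into directed cycles of length two or three.

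Set aside $\lceil0.8\mu\rceil$ arcs $t\to z$ for every $t\ne z$. The other arcs have equal in- and out-degrees, at most $0.25\rho h^2$, so they decompose into directed cycles. Give each of these cycles $Z$ an independent uniformly random hub $z$. For every index $t\ne z$ on $Z$, take one arc $t\to z$ and one arc $z\to t$ from those set aside. These arcs and $Z$ decompose into the cycles $z\to t\to t'\to z$, one for each arc $t\to t'$ of $Z$; such a cycle has length two if $z\in\{t,t'\}$. The expected number of cycles $Z$ needing arcs between a given pair of indices is at most $0.5\rho h^2/w\le0.5\mu$. With high probability, the arcs set aside therefore suffice. Those left over pair up into cycles of length two, which proves the claim.

\emph{Step 3: colouring the cross edges.} Each short cycle is a matching of two or three edges in $G$. We give its edges a single colour, which leaves every $e_i(t)$ equal to zero. Treat the short cycles in turn. By (G2), at most $2\rho h$ colours appear at any active vertex during this process, so properness excludes at most $12\rho h$ colours. We also exclude any colour already used on at least $20\rho h$ short cycles through one of the indices of the present cycle. At most $2\rho h^2$ short cycles pass through an index, so this excludes at most $3h/10$ more colours. Some colour is always available.

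\emph{Step 4: the remaining edges.} Fix $t$. Form a tripartite graph whose parts are the active vertices of $X_t$, the active vertices of $Y_t$, and the $h$ colours. Its edges are the uncoloured edges between $X_t$ and $Y_t$, together with edges from each vertex to the colours missing there. The graph is divisible at the vertices of $G$ because all cross edges are now coloured. It is divisible at each colour $i$ because $e_i(t)=0$.

An active vertex sees at most $2\rho h$ colours, and so has at least $(1-2\rho)h$ uncoloured edges. By (G1), it has at most $3\rho h$ non-neighbours in each other part. A colour has at most $8\theta h+20\rho h+1\le\xi h$ non-neighbours in each other part. Lemma~\ref{lem:triangles} gives a triangle decomposition, which colours the remaining edges between $X_t$ and $Y_t$ properly.
\end{proof}

This completes the proof of Proposition~\ref{prop:tame}.

\section{Heavy symbols}\label{sec:heavy}

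We now prove Theorem~\ref{thm:local}. Let $\epsilon$ and $h_0$ be as in Proposition~\ref{prop:tame}, put $\delta=\epsilon/4$, and take $C$ sufficiently large in terms of these. Let $S$ satisfy the hypotheses of the theorem, with $h\ge w$. Sudoku squares of every type exist, so we may assume that $S$ is neither empty nor complete. Then $\ell\ge1$, and \eqref{eq:room} gives $C\ell\le n$. In particular, $h\ge\sqrt C\ge h_0$.

\begin{lemma}\label{lem:heavy}
$S$ extends to a partial Sudoku $S'$ with at most $25\ell/\delta^2$ filled cells in each unit, in which a symbol occurs fewer than $2\delta h$ times in any band where it is unfinished, and fewer than $2\delta w$ times in any stack where it is unfinished.
\end{lemma}

\begin{proof}
Call a symbol \emph{heavy} in a band if it occurs there at least $\delta h$ times in $S$, and heavy in a stack if it occurs there at least $\delta w$ times. In addition, a symbol occurring at least $\delta^2n$ times in $S$ is declared heavy in every bundle. Put $L=5\ell/\delta^2$. At most $\ell/\delta+\ell/\delta^2\le2L/5$ symbols are heavy in any one bundle.

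The \emph{targets} of a symbol $k$ are the boxes from which it is absent and which lie in a bundle where it is heavy. We place the symbols in their targets, one symbol at a time. No box will have more than $\ell+4L/5\le L$ filled cells. Call a line \emph{busy} if it currently has at least $4L$ filled cells. Then at most a quarter of the lines of a bundle are busy. A symbol will be placed in a busy line only if it is heavy in the bundle of that line. So no line will have more than $4L+1+2L/5\le5L$ filled cells.

Consider the turn of symbol $k$. If $k$ is heavy in band $a$, let $I_a$ be the set of rows of $a$ from which $k$ is absent. There are exactly $|I_a|$ targets in $a$. If $k$ is not heavy in $a$, let $I_a$ consist of those rows of $a$ which are not busy and from which $k$ is absent; then $|I_a|\ge h/2$. In this case $k$ occurs fewer than $\delta^2n$ times, so it is heavy in fewer than $\delta h$ stacks and has fewer than $\delta h$ targets in $a$. In both cases $|I_a|\ge u(k,a)/2$. Define a set $J_b$ of columns in each stack $b$ in the same way.

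Independently for all bundles, choose uniformly random injections from the targets in $a$ to $I_a$, and from the targets in $b$ to $J_b$. This selects a cell in each target, and the selected cells lie in distinct rows and columns from which $k$ is absent. For each filled cell that could be selected, consider the event that it is. By \eqref{eq:room}, this has probability $1/(|I_a||J_b|)\le4/(C\ell)$. Two such events are related only if their cells share a unit, so each is related to at most $15L$ events. For $C\ge300e/\delta^2$, Lemma~\ref{lem:lll} gives a selection of empty cells, and we place $k$ in them.

Every symbol is now finished wherever it was heavy. In any other band it has fewer than $\delta h$ old and fewer than $\delta h$ new occurrences. The same argument applies to stacks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Each unit of $S'$ has at most $\lambda n$ filled cells, where $\lambda=25/(C\delta^2)$. Mark every strip with more than $\epsilon h$ filled cells. Each box or column has at most $\lambda w/\epsilon$ such strips, so at most $\lambda w/\epsilon^2$ diagonals in a stack contain more than $\epsilon w$ of them. Mark all strips on these diagonals as well. Each box or column now has at most $2\lambda w/\epsilon^2$ marked strips, and each row meets at most $2\lambda n/\epsilon^2$ marked strips. If we fill all the marked strips, every unit will have at most $\eta n$ filled cells, where $\eta=3\lambda/\epsilon^2$. Since $C$ is large, we have $\eta\le\delta/10$.

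Fill the empty cells of the marked strips one at a time. For each, use a symbol which is absent from its three units, occurs fewer than $2\delta h$ times in its band, and occurs fewer than $2\delta w$ times in its stack. These rules exclude at most $3\eta n+\eta n/\delta<n$ symbols. If any strip is marked, then $h\ge w\ge\epsilon/\lambda\ge2/\epsilon$. Thus $2\delta h+1\le\epsilon h$ and $2\delta w+1\le\epsilon w$, and (T2) is maintained.

The unmarked strips are unchanged, so the full strips are exactly the marked ones. The resulting partial Sudoku is therefore $\epsilon$-tame, and it has a completion by Proposition~\ref{prop:tame}.
\end{proof}

\section{Critical symbols}\label{sec:critical}

Put $V=120C$, and let $w_0$ be sufficiently large in terms of $V$. Let $h\ge w\ge w_0$ and $d=\max\{w-2,\lfloor(h+w-1)/3\rfloor\}$. Suppose that $S$ uses each unit and symbol at most $d$ times. There are two regimes.
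\begin{enumerate}
\item[(I)] $d=w-2$. Then $h\le2w$. We put $\kappa=1$.
\item[(II)] $d\ge w-1$. Then $h+w\ge3d+1$, and so $h\ge2d$. We put $\kappa=0$.
\end{enumerate}

A symbol is \emph{critical} in a bundle if it is absent from at least one and at most $V$ of its boxes. At most $wd/(w-V)\le1.1d$ symbols are critical in any one bundle. In regime (I), a symbol is critical in at most one bundle, since two bundles share at most one box and $2(w-V)-1>d$. In regime (II), no symbol is critical in a band, since $h-d>V$.

Our aim is to finish each symbol wherever it is critical, after which Theorem~\ref{thm:local} will apply. There is very little room to spare, so we choose the lines first and the cells afterwards.

\subsection{Choosing lines}

A \emph{task} consists of a symbol $k$ and a box from which it is absent, lying in a bundle where $k$ is critical. A \emph{segment} is the intersection of a line and a box. Tasks arising from stacks will be allotted to column segments (that is, strips), which have length $h$. Tasks arising from bands will be allotted to row segments, which have length $w$. The \emph{load} of a segment is its number of filled cells in $S$ plus the number of tasks allotted to it so far.

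Consider a task of $k$ arising from a stack, and suppose that $k$ is absent from $v$ boxes of that stack. Let $\chi$ be the number of other boxes in the same band as the task which contain $k$ or have a task of $k$. These boxes lie in distinct other stacks, each containing an occurrence of $k$ in $S$. Hence
\begin{equation}\label{eq:chi}
\chi\le d-(w-v).
\end{equation}
For a task arising from a band, define $v$ and $\chi$ with bands and stacks exchanged; then \eqref{eq:chi} still holds because $h\ge w$. In regime (I), $k$ has at most $v-2$ occurrences outside its critical bundle and no tasks outside it. So $v\ge2$, and the values of $\chi$ over all tasks of $k$ sum to at most $v-2$.

\begin{lemma}\label{lem:allot}
The tasks can be allotted in turn to segments of their boxes so that
\begin{enumerate}
\item[(i)] the tasks of a symbol arising from one bundle go to distinct lines from which that symbol is absent; and
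\item[(ii)] just after a task is allotted to a segment of length $z$, the load of that segment is at most $z-\chi-\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundles can be treated separately. Consider a stack, and take its critical symbols in nondecreasing order of $v$. At the turn of $k$, look at the strips whose box and column both lack $k$. Call such a strip \emph{closed} if its load is at least $h-\chi-\kappa$, where $\chi$ refers to the task of $k$ in its box. We need a perfect matching between the $v$ boxes and $v$ columns that avoids closed strips. If there is none, Hall's theorem gives $p\ge1$ boxes and $q\ge1$ columns, with $p+q=v+1$, such that all $pq$ strips between them are closed.

Let $y$ be one of these boxes or columns. The other $w-1$ boxes, or the other $w-1$ columns, contain at most $(w-1)d$ filled cells. So the number of symbols which are absent from $y$ and occur at least $w-v$ times in the stack is at most
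\[
N=\left\lfloor\frac{(w-1)d}{w-v}\right\rfloor.
\]
These symbols include $k$, as well as every earlier symbol with a task allotted to $y$. The total load of the strips of $y$ is therefore at most
\begin{equation}\label{eq:load}
d+N-1\le2.1d.
\end{equation}
We may choose $y$ to contain $m=\max\{p,q\}\ge(v+1)/2$ closed strips.

In regime (II), by \eqref{eq:chi}, a closed strip has load at least $h-d+w-v\ge2d+1-v$. If $v=1$, then $N=d$, and \eqref{eq:load} gives $2d\le2d-1$. If $v\ge2$, then $m\ge2$, and we get $2(2d+1-V)\le2.1d$. Both are false.

In regime (I), a closed strip has load at least $w-1-\chi\ge w+1-v$. If $m\ge3$, we get $3(w-V)\le2.1d$, which is false. So $m=2$ and $v\in\{2,3\}$. If $v=2$, then $N=w-1$, and \eqref{eq:load} gives $2(w-1)\le2w-4$. If $v=3$, then $p=q=2$ and $N=w$. The values of $\chi$ sum to at most $1$, so one of the two boxes has $\chi=0$. Taking $y$ to be this box gives $2(w-1)\le2w-3$. Again both are false.

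Bands need only be considered in regime (I). The same argument applies to them, since it used only that segments have length at least $w$, and since $(h-1)/(h-v)\le(w-1)/(w-v)$.
\end{proof}

\subsection{Choosing cells}

\begin{lemma}\label{lem:cells}
By placing the symbol of each task in a cell of its segment, $S$ can be extended to a partial Sudoku $S'$ with at most $60d$ filled cells in each unit.
\end{lemma}

\begin{proof}
We treat the boxes one at a time. Each box has at most $2.2d$ tasks, so it never has more than $4d$ filled cells. Call a line \emph{busy} if it currently has at least $40d$ filled cells. At most a tenth of the lines of a bundle are busy. Call a segment \emph{crowded} if its final load in Lemma~\ref{lem:allot} exceeds a quarter of its length. Each cell of a segment lies on one \emph{crossing line}, perpendicular to the segment.

When a box is reached, give each of its tasks a list of cells. Start with the empty cells of its segment. Remove those whose crossing line currently contains the symbol of the task; there are at most $\chi$ of these. If the segment is not crowded, also remove the cells whose crossing line is busy. By Lemma~\ref{lem:allot}(i), any choice of distinct cells from the lists gives a partial Sudoku. We check Hall's condition for a set $T$ of tasks in the box.

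Suppose that a segment of length $z$ has $f$ filled cells and holds $m\ge1$ tasks of $T$. We claim that the last of these to be allotted has a list of size at least $m+\kappa$. If the segment is crowded, the list has size at least $z-f-\chi\ge m+\kappa$ by Lemma~\ref{lem:allot}(ii). Otherwise $f+m\le z/4$, and $\chi\le z/2$ by \eqref{eq:chi}. The list then has size at least $0.9z-f-\chi\ge m+0.15z$, which proves the claim.

Let $T$ meet $p$ row segments and $q$ column segments. Parallel segments are disjoint and perpendicular ones share one cell. So the lists of $T$ cover at least
\[
|T|+\kappa(p+q)-pq
\]
cells. This is at least $|T|$ in regime (II), where $p=0$. It is also at least $|T|$ in regime (I) when $p+q\le4$. In the remaining case we are in regime (I), where $\chi\le V$, and we can take tasks from five different segments. Their lists cover at least $5(0.9w-V)-6-d>2.2d\ge|T|$ cells. Thus Hall's condition holds.

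It remains to count the filled cells of a line. Consider a row. Just after the last box of its band that was reached while the row was not busy, it has at most $40d+w$ filled cells. Later entries come either from tasks allotted to its own segments, of which there are at most $1.1d$, or from crowded column segments. The column segments of a box have total load at most $2.1d$, so at most $8.4d/h$ of them are crowded. The row meets $h$ boxes, and so it gains at most $8.4d$ entries in this way. Its total is at most $50d+w\le60d$. In regime (I), the same argument bounds a column by $50d+h\le60d$. In regime (II), a column has at most $2.1d$ filled cells.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, we apply Theorem~\ref{thm:local} to the partial Sudoku $S'$ of Lemma~\ref{lem:cells}, with $\ell=60d$. Let $k$ be absent from the box $a\cap b$ in $S'$, and write $u=u(k,a)$ and $v=v(k,b)$, computed in $S'$. We must show that $uv\ge60Cd=Vd/2$. Note that $k$ was critical in neither $a$ nor $b$.

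In regime (II), $k$ gained no occurrences in $b$, so $v>V$. Its occurrences in $a$ lie in distinct stacks, each of which already contained $k$ in $S$. Hence $u\ge h-d\ge d$, and $uv\ge Vd$.

In regime (I), suppose first that $k$ was not critical anywhere. Then $u,v>V$. Its occurrences in $a$ and in $b$ are distinct, so $u+v\ge h+w-d\ge d$, and $uv\ge Vd/2$. Suppose instead that $k$ was critical in some other bundle. It occurs at most $V$ times outside that bundle, which shares at most one box with each of $a$ and $b$. So $u,v\ge w-V-1$, and $uv\ge Vd/2$ because $w$ is large.

Thus $S'$ has a completion, and this is also a completion of $S$.
\end{proof}

\section{Concluding remarks}

The counting argument in Proposition~\ref{prop:upper} also rules out fractional completions. For $h\ge w\ge w_0$, the fractional and exact versions of the Daykin--H\"aggkvist problem for Sudoku therefore have the same answer.

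Theorem~\ref{thm:main} leaves open the widths $2\le w<w_0$. For these, Corollary~\ref{cor}(b) and Proposition~\ref{prop:upper} determine $d(h,w)$ only up to an absolute constant factor. It would be interesting to know whether the formula holds for all $w\ge2$ once $h$ is large. It cannot extend to $w=1$, the case of latin squares, where it would give $n/3$ and the constant $1/4$ is known to be an upper bound; see \cite{BKLOT}.

We have made no attempt to optimize $C$ or $w_0$, and the proof makes both very large. In particular, the density allowed by Corollary~\ref{cor}(a) is far below the fractional bound $1/101$ of \cite{DN}. We have not determined the best constant in that setting.

\end{document}
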